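# A piecewise linear corrector for Walsh's process with collapsing membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobrowski, Pilipenko and Ratajczyk determined, in four regimes, the limit of Walsh's process perturbed by semi-permeable membranes that approach the vertex. We give a short proof of their full theorem. Adding a piecewise linear function to a test function enforces the membrane conditions without changing its second derivative. The mean value theorem then gives the limiting vertex condition in all regimes at once. We also show that the resulting criterion is necessary, apart from one degenerate type of limit, and give a short proof of the accompanying theorem on cosine families.

## 1. Statement and background

### Setting

Let $S$ consist of $k\ge2$ copies of $[0,\infty]$ whose zeros are glued into one vertex $o$. Write $f=(f_1,\dots,f_k)$ for $f\in C(S)$, and use the supremum norm. Let $\mathcal D$ be the space of $f\in C(S)$ such that each $f_i$ is $C^2$ on $[0,\infty)$ and the second derivatives fit together into a function $f''\in C(S)$.

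For a nonzero vector $(\alpha,\beta)=(\alpha_1,\dots,\alpha_k,\beta)$ with nonnegative entries, put
$$V_{\alpha,\beta}f=\sum_i\alpha_if_i'(0)-\tfrac\beta2f''(o).$$
Let $H_{\alpha,\beta}f=\frac12f''$ on $\{f\in\mathcal D:V_{\alpha,\beta}f=0\}$. This operator does not change when $(\alpha,\beta)$ is multiplied by a positive constant. For $\sum\alpha_i=1$ it describes the sticky Walsh process. For $\alpha=0$ it describes Brownian motion stopped at $o$.

Now put a membrane on edge $i$ at distance $d_i>0$ from $o$, with a parameter $r_i>0$. Define $\mathcal D_d$ like $\mathcal D$, but require $f_i$ to be $C^2$ only on $[0,d_i]$ and on $[d_i,\infty)$ separately. We still require $f''\in C(S)$. Let $Gf=\frac12f''$ on the set of $f\in\mathcal D_d$ satisfying
$$V_{\alpha,\beta}f=0,\qquad f_i'(d_i-)-r_if_i'(d_i+)=0\quad(1\le i\le k).\tag{1}$$
If all $r_i=1$, then $G=H_{\alpha,\beta}$.

On these domains $f''$ vanishes at infinity, because $f$ is bounded. So does $f'$, by Taylor's formula. The condition in [BPR] that $f_i'$ have a limit at infinity is therefore automatic.

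### The theorem

**Theorem 1** ([BPR, Theorem 3.1]). *Fix $\alpha_i\ge0$ with $\sum\alpha_i=1$, $\beta\ge0$ and $c_i>0$. Given $p_{\varepsilon,i}\in(0,1)$, let $G_\varepsilon$ be the operator $G$ with*
$$d_i=c_i\varepsilon,\qquad r_i=\frac{p_{\varepsilon,i}}{1-p_{\varepsilon,i}}.$$
*Assume that, as $\varepsilon\to0$, the hypothesis of one row below holds for all $i$, and that the vector $(a,b)$ in that row is nonzero. Here $s=s(\varepsilon)>0$ satisfies $s\to0$ and $\varepsilon/s\to0$.*

| | Hypothesis | $a_i$ | $b$ |
|---|---|---|---|
| (a) | $p_{\varepsilon,i}\to p_i\in[0,1)$ | $\alpha_ip_i/(1-p_i)$ | $\beta$ |
| (b) | $\beta=0$ and $p_{\varepsilon,i}/s\to p_i\ge0$ | $\alpha_ip_i$ | $0$ |
| (c) | $\beta=0$ and $p_{\varepsilon,i}/\varepsilon\to p_i\ge0$ | $\alpha_ip_i$ | $2\sum_j\alpha_jc_j$ |
| (d) | $(1-p_{\varepsilon,i})/s\to q_i>0$ | $\alpha_i/q_i$ | $0$ |

*Then*
$$\lim_{\varepsilon\to0}\ \sup_{0\le t\le T}\big\|e^{tG_\varepsilon}f-e^{tH_{a,b}}f\big\|=0\qquad(f\in C(S),\ T<\infty).\tag{2}$$

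If $a\ne0$, the parameters in [BPR] are $(\tilde\alpha,\tilde\beta)=(a,b)/\sum_j a_j$. If $a=0$, the limit is stopped Brownian motion, written there as $\tilde\beta=\infty$.

### Previous work

The only proof of the full theorem that I know is the one in [BPR]. It has five steps:

1. Compute the resolvent of the membrane process killed at $o$ in terms of hyperbolic functions (Lemma 4.1 there).
2. Build the resolvent of $G_\varepsilon$ from it (Proposition 4.2).
3. Find the asymptotics of its coefficients in each of the four regimes (Lemma 4.3, whose elementary proof is omitted).
4. Prove convergence of the killed resolvents (Lemma 4.4).
5. Match the limit with a known formula for the Walsh resolvent (see [BP1]).

According to [BPR], the case $k=2$ is treated by other methods in [PV], which I have not seen. Related limits on the line go back to Le Gall [LG]; see also Makhno [M]. Drifts concentrating at the vertex of a star are treated in [BP2].

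Koralov and Tao [KT] give a general criterion for weak convergence of diffusions on star graphs in terms of scale and speed. Their proof uses excursion estimates and the Freidlin–Wentzell convergence theorem on the line. It assumes that all limiting edge weights are positive. As stated, it therefore covers neither the vanishing weights nor the stopped limit in Theorem 1.

### What is new

The main contribution is the proof in Section 3. It uses no formula for the resolvent of $G_\varepsilon$ or $H_{a,b}$, no convergence of killed processes, and no division into cases. It proves the following more general statement.

**Theorem 2.** *Let $G_\varepsilon$ be the operator $G$, with all of $\alpha,\beta,r,d$ allowed to depend on $\varepsilon$. Suppose that, for every $i$,*
$$d_i\to0,\qquad r_id_i\to0.\tag{A}$$
*Suppose also that, for some numbers $N=N(\varepsilon)>0$,*
$$\frac1N\Big(\alpha_1r_1,\ \dots,\ \alpha_kr_k,\ \beta+2\sum_i\alpha_id_i\Big)\longrightarrow(a,b)\in\mathbb R^{k+1}\setminus\{0\}.\tag{B}$$
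*Then (2) holds.*

Sections 2 and 3 contain the whole proof of Theorems 1 and 2, including the existence of the semigroups. The two appendices are not used in it. They contain a converse to Theorem 2 and a proof of [BPR, Theorem 3.2] with a smaller constant.

### Tools

We use two textbook theorems, both also used in [BPR] (the second in its equivalent resolvent form).

**Hille–Yosida** [EK, Ch. 4, Theorem 2.2]. Let $A$ be a densely defined operator on $C(S)$. Suppose that $Af(z)\le0$ whenever $f\in D(A)$ has a nonnegative maximum at $z$, and that $\lambda-A$ is onto for some $\lambda>0$. Then $A$ generates a Feller semigroup.

**Trotter–Kato** [EK, Ch. 1, Theorem 6.1]. Let $A_\varepsilon$ and $A$ generate strongly continuous contraction semigroups on a Banach space. Then $e^{tA_\varepsilon}\to e^{tA}$ strongly, uniformly for bounded $t$, if and only if for each $f\in D(A)$ there are $f_\varepsilon\in D(A_\varepsilon)$ with $f_\varepsilon\to f$ and $A_\varepsilon f_\varepsilon\to Af$.

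Constructing such $f_\varepsilon$ is the classical method of perturbed test functions [K, PSV]. See [EFJP] for a generator approach to Brownian motions with boundary conditions. Adjusting a boundary condition by an eigenfunction is also standard [Gr], and is used in [BPR]. The ingredient specific to this note is the corrector (3).

## 2. The semigroups exist

**Lemma 3.** *Every operator $G$, and hence every $H_{\alpha,\beta}$, generates a Feller semigroup.*

*Proof.* **Density.** The domain contains all smooth functions that are constant near $o$, near each membrane and near each point at infinity. These are dense by the Stone–Weierstrass theorem.

**Maximum principle.** Suppose $f\in D(G)$ attains its maximum at $z$ and $f''(z)>0$. Then $z$ is not at infinity. The derivative of $f$ in each direction leaving $z$ is strictly negative, since otherwise $f$ would increase in that direction. If $z=o$, this gives $V_{\alpha,\beta}f<0$, contrary to (1). If $z\ne o$, it gives $f'(z-)>0>f'(z+)$, although $f'(z-)$ equals either $f'(z+)$ or $r_if'(z+)$. Hence $f''\le0$ at every maximum point.

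**Range.** Let $g\in C(S)$ and $K(x,y)=\frac12(e^{-|x-y|}-e^{-x-y})$. The functions $u_i(x)=\int_0^\infty K(x,y)g_i(y)\,dy$ vanish at $0$, tend to $g_i(\infty)$ at infinity, and solve $u_i-u_i''=g_i$. Thus $u\in\mathcal D$.

Let $h\in\mathcal D$ equal $e^{-x}$ on every edge. Let $W\subset\mathcal D_d$ be spanned by $h$ and the $k$ functions equal to $K(\cdot,d_i)$ on edge $i$ and to $0$ elsewhere. Then $\dim W=k+1$, and $w''=w$ for $w\in W$.

The left sides of (1) define a linear map $B:\mathcal D_d\to\mathbb R^{k+1}$ with kernel $D(G)$. If $w\in W$ and $Bw=0$, the maximum principle applied to $\pm w$ gives $w=0$. So $B$ maps $W$ onto $\mathbb R^{k+1}$. Choose $w\in W$ with $Bw=Bu$. Then $u-w\in D(G)$ and $(1-2G)(u-w)=g$. The Hille–Yosida theorem applies. ∎

## 3. Convergence

*Proof of Theorem 2.* For $f\in\mathcal D$, define $J_\varepsilon f\in\mathcal D_d$ by
$$\boxed{(J_\varepsilon f)_i(x)=f_i(x)+(r_i-1)\,f_i'(d_i)\,\min(x,d_i).}\tag{3}$$
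Its left and right derivatives at $d_i$ are $r_if_i'(d_i)$ and $f_i'(d_i)$, so it satisfies the membrane conditions in (1). Moreover $(J_\varepsilon f)''=f''$, and $J_\varepsilon f\to f$ uniformly by (A).

Only the vertex condition remains. By the mean value theorem, for some $\xi_i\in(0,d_i)$,
$$(J_\varepsilon f)_i'(0)=r_if_i'(d_i)-\big(f_i'(d_i)-f_i'(0)\big)=r_if_i'(d_i)-d_if_i''(\xi_i).$$
Therefore
$$\frac{V_{\alpha,\beta}J_\varepsilon f}{N}=\sum_i\frac{\alpha_ir_i}{N}f_i'(d_i)-\frac{\beta+2\sum_i\alpha_id_i}{2N}f''(o)-\sum_i\frac{\alpha_id_i}{N}\big(f_i''(\xi_i)-f''(o)\big).$$
The numbers $\alpha_id_i/N$ stay bounded by (B), so the last sum tends to $0$. Using (B) again,
$$N^{-1}V_{\alpha,\beta}J_\varepsilon f\longrightarrow V_{a,b}f\qquad\text{for every }f\in\mathcal D.\tag{4}$$

Now let $f\in D(H_{a,b})$, so that $V_{a,b}f=0$. The function $h=e^{-x}$ has $V_{a,b}h=-\sum a_i-b/2\ne0$. By (4), the number
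$$\kappa_\varepsilon=\frac{V_{\alpha,\beta}J_\varepsilon f}{V_{\alpha,\beta}J_\varepsilon h}$$
is defined for small $\varepsilon$ and tends to $0$. The function $f_\varepsilon=J_\varepsilon f-\kappa_\varepsilon J_\varepsilon h$ satisfies all of (1), and
$$f_\varepsilon\to f,\qquad G_\varepsilon f_\varepsilon=\tfrac12(f''-\kappa_\varepsilon h)\to H_{a,b}f.$$
The Trotter–Kato theorem gives (2). ∎

*Proof of Theorem 1.* In cases (a), (b), (c), (d), take respectively
$$N=1,\qquad N=s,\qquad N=\varepsilon,\qquad N=1/s.$$
Then $r_i/N$ tends respectively to $p_i/(1-p_i)$, $p_i$, $p_i$ and $1/q_i$. In each case $(\beta+2\varepsilon\sum\alpha_ic_i)/N$ tends to the listed $b$. This is (B).

Condition (A) holds in (a)–(c) because $r_i$ stays bounded. It holds in (d) because $r_id_i=c_i(sr_i)(\varepsilon/s)\to0$. ∎

## Appendix A. The conditions are necessary

Call $(a,b)$ *one-sided* if $b=0$ and exactly one $a_i$ is nonzero.

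**Proposition 4.** *Suppose that all $d_i\to0$ and that (2) holds with $(a,b)$ not one-sided. Then (A) holds, and (B) holds for a suitable $N$.*

*Proof.* Fix $i$. The $k+1$ numbers $f_1'(0),\dots,f_k'(0),f''(o)$ can be prescribed freely for $f\in\mathcal D$. Since $(a,b)$ is not one-sided, some $f\in D(H_{a,b})$ has $f_i'(0)=1$.

Take $f_\varepsilon$ from the Trotter–Kato theorem and put $u=(f_\varepsilon)_i$. Taylor's formula on the two sides of $d_i$ gives
$$u'(d_i+)=u(d_i+1)-u(d_i)-\int_0^1(1-y)u''(d_i+y)\,dy\to f_i'(0)=1,$$
$$r_id_i\,u'(d_i+)=d_i\,u'(d_i-)=u(d_i)-u(0)+O(d_i^2)\to0.$$
Hence $r_id_i\to0$.

Normalize $(a,b)$ so that its entries sum to $1$, and choose $N$ so that the same holds for the left side of (B). Let $(a',b')$ be any cluster point of that left side. Theorem 2 along a subsequence gives $H_{a',b'}=H_{a,b}$. Thus $V_{a',b'}$ and $V_{a,b}$ have the same kernel in $\mathcal D$ and are proportional. So $(a',b')=(a,b)$, and (B) follows by compactness. ∎

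## Appendix B. Cosine families

As in [BPR, Theorem 3.2], take $k=2$, $\beta=0$, $\alpha_1=\alpha_2=\frac12$ and $c_1=c_2=1$. Put $\theta_i=2p_{\varepsilon,i}-1$ and $\rho=\theta_1\theta_2$, so that $|\rho|<1$.

**Theorem 5.**

*(i) $G_\varepsilon$ generates a cosine family $C_\varepsilon$ with $\|C_\varepsilon(t)\|\le4/(1-|\rho|)$ for all $t\in\mathbb R$.*

*(ii) Suppose $p_{\varepsilon,i}\to p_i\in[0,1)$ and $p_1+p_2>0$, and put $a_i=p_i/(1-p_i)$. Then $H_{a,0}$ generates a cosine family $C_0$, and $\sup_{t\in\mathbb R}\|C_\varepsilon(t)f-C_0(t)f\|\to0$ for every $f\in C(S)$.*

In [BPR] the bound is $11+12/(1-|\rho|)$, and the proof constructs four extensions of $f$ by a fixed point argument. We instead add to d'Alembert's solution one outgoing wave from each membrane.

As in [BPR], we identify the result by its Laplace transform [ABHN, Proposition 3.14.4]. A bounded, even, strongly continuous family of operators $U(t)$ is a cosine family with generator $A$ if $\int_0^\infty e^{-\lambda t}U(t)\,dt=\lambda(\lambda^2-A)^{-1}$ for all $\lambda>0$.

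*Proof.* Identify $S$ with $[-\infty,\infty]$, the point $x$ of edge $i$ being $\sigma_ix$, where $\sigma_1=1$ and $\sigma_2=-1$. Write $j=3-i$. In case (ii) we also allow $\varepsilon=0$, with $p_{0,i}=p_i$ and $G_0=H_{a,0}$. Then $|\rho|<1$ still holds.

**Construction.** Let $Y$ be the space of functions in $C[-\infty,\infty]$ that vanish on $(-\infty,0]$. The delay $\tau w(t)=w(t-2\varepsilon)$ is an isometry of $Y$ into itself. Given $f\in C(S)$, define $\varphi_i,w_i\in Y$ by
$$\varphi_i(t)=\tfrac12\big[f(\sigma_i(\varepsilon+t))-f(\sigma_i(\varepsilon-t))\big]\qquad(t\ge0),$$
$$w_i=\sum_{n\ge0}\rho^n\tau^{2n}(\theta_i\varphi_i-\rho\,\tau\varphi_j).\tag{5}$$
Telescoping gives $w_i=\theta_i(\varphi_i-\tau w_j)$. Set
$$U_\varepsilon(t)f(x)=\tfrac12\big[f(x+t)+f(x-t)\big]+\sum_{i=1}^2w_i\big(|t|-|x-\sigma_i\varepsilon|\big).\tag{6}$$
This family is even in $t$. It is strongly continuous because $f$ and $w_i$ are uniformly continuous. Since $\|\varphi_i\|\le\|f\|$,
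$$\|U_\varepsilon(t)\|\le1+\frac{|\theta_1|+|\theta_2|+2|\rho|}{1-|\rho|}\le\frac4{1-|\rho|}.$$

**Identification.** Let hats denote Laplace transforms at $\lambda>0$. The transform of (6) is
$$u(x)=\tfrac12\int_{\mathbb R}e^{-\lambda|x-y|}f(y)\,dy+\sum_i\hat w_i\,e^{-\lambda|x-\sigma_i\varepsilon|}.$$
It satisfies $\lambda^2u-u''=\lambda f$ away from $\pm\varepsilon$, so $u''\in C(S)$. Put $m_i=\hat\varphi_i-e^{-2\lambda\varepsilon}\hat w_j$, so that $\hat w_i=\theta_im_i$. Differentiating $u_i(x)=u(\sigma_ix)$ gives
$$u_i'(\varepsilon\pm)=\lambda(m_i\mp\hat w_i)=\lambda(1\mp\theta_i)m_i,$$
where only the upper sign is used if $\varepsilon=0$.

For $\varepsilon>0$ this is the membrane condition, since $r_i=(1+\theta_i)/(1-\theta_i)$. The vertex condition holds because $u$ is differentiable at $0$. For $\varepsilon=0$ we have $\varphi_2=-\varphi_1$, and hence
$$\sum_ia_iu_i'(0)=\lambda\sum_i(1+\theta_i)m_i=\lambda\sum_i(m_i+\hat w_i)=\lambda(\hat\varphi_1+\hat\varphi_2)=0.$$
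In both cases $u\in D(G_\varepsilon)$, so $u=\lambda(\lambda^2-2G_\varepsilon)^{-1}f$. The inverse exists by Lemma 3. Thus $C_\varepsilon(t)=U_\varepsilon(t/\sqrt2)$ is a cosine family with generator $G_\varepsilon$. This proves (i) and the existence of $C_0$.

**Convergence.** By uniform continuity, each term of (5) converges uniformly to its value at $\varepsilon=0$. For small $\varepsilon$, the $n$th term has norm at most $2\rho_*^n\|f\|$ with a fixed $\rho_*<1$. Hence $w_i$ converges uniformly to its value at $\varepsilon=0$, which is uniformly continuous. Since $|x-\sigma_i\varepsilon|$ differs from $|x|$ by at most $\varepsilon$, the expression (6) converges uniformly in $(t,x)$. This proves (ii). ∎

## References

[ABHN] W. Arendt, C. Batty, M. Hieber, F. Neubrander, *Vector-Valued Laplace Transforms and Cauchy Problems*, Birkhäuser, 2001.

[BP1] A. Bobrowski, A. Pilipenko, *Analytic and stochastic description of Brownian motions on star graphs*, arXiv:2511.20039.

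[BP2] A. Bobrowski, A. Pilipenko, *On Portenko's approximation of skew Brownian motion*, arXiv:2601.20440.

[BPR] A. Bobrowski, A. Pilipenko, E. Ratajczyk, *Perturbing Walsh's spider process by infinitesimal drifts*, arXiv preprint, October 2026.

[EFJP] D. Erhard, T. Franco, M. Jara, E. Pimenta, *A functional central limit theorem for the general Brownian motion on the half-line*, arXiv:2408.06830.

[EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[Gr] G. Greiner, *Perturbing the boundary conditions of a generator*, Houston J. Math. 13 (1987), 213–229.

[K] T. G. Kurtz, *Extensions of Trotter's operator semigroup approximation theorems*, J. Funct. Anal. 3 (1969), 354–375.

[KT] L. Koralov, X. Tao, *A criterion for convergence of diffusion processes on graphs*, arXiv:2609.22520.

[LG] J.-F. Le Gall, *One-dimensional stochastic differential equations involving the local times of the unknown process*, Lecture Notes in Math. 1095, Springer, 1984, 51–82.

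[M] S. Ya. Makhno, *One-dimensional stochastic equations in layered media with semi-permeable barriers*, Random Oper. Stoch. Equ. 24 (2016), 165–171.

[PSV] G. Papanicolaou, D. Stroock, S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Ser. III, 1977.

[PV] A. Pilipenko, G. Vilmart, *Limit theorems for one-dimensional diffusions: reflected, skew, sticky, skew-sticky, and snapping-out limits*, 2026, as cited in [BPR].
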